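\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ao}{\mathcal A^1_{r_0}}
\newcommand{\At}{\mathcal A^2_{r_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Link and writhe of open rods by reflection]
{A short treatment of link, writhe and end rotation for open rods
by means of a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Heijden, Peletier \& Planqu\'e defined the link and writhe of an open
rod by closing it up and connecting it to a planar reference curve. They proved
that the values depend on neither the closure nor the connection, and that for
aligned ends the link measures the end rotation. We give a short proof of these
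results, quoting only the basic properties of the degree of a map from a torus
to a sphere. A reflection provides the rod with a second director. The open
writhe is minus the twist of this director, while the open link, the end
rotation and the sum $\phi+\psi$ of Euler angles are all read off from the angle
between the two directors.
\end{abstract}

\maketitle

\section{Introduction}

The potential energy of a rod loaded by an end moment contains the product of
that moment and the angle through which the end has turned. The orientation of
the end section determines this angle only up to whole turns. For small
deformations the missing integer is obvious. For large ones it is not, since a
rod can shed two turns by passing a loop around one of its ends.

Alexander \& Antman \cite{AA} excluded such motions by regarding the rod as part
of a closed rod that may not pass through itself. Van der Heijden, Peletier \&
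Planqu\'e \cite{HPP} (see also \cite{HPP2}) adapted this idea to moving
supports. They attach a planar closure to the rod, connect the result to a
reference curve by a suitable homotopy, and use the closed rod to define an open
link $Lk^o$, twist $Tw^o$ and writhe $Wr^o$. Their main theorem
\cite[Theorem~2.5]{HPP} says that these numbers are independent of the closure
and the homotopy. For aligned ends they deduce \cite[Theorem~3.8]{HPP} that the
end rotation $R$ satisfies
\begin{equation}\label{eq:intro}
R=2\pi Lk^o=\int_0^L[\dot\phi+\dot\psi]\,ds,
\end{equation}
where $\phi$ and $\psi$ are Euler angles.

The argument in \cite{HPP} takes two theorems on closed curves as given. One is
the formula $Lk=Tw+Wr$ of C\u alug\u areanu, White and Fuller
\cite{Cal,White,F71}. The other is Fuller's single-integral formula for a
difference of writhes \cite{F78}, proved by Aldinger, Klapper \& Tabor
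\cite{AKT}. We simplify this chain of reasoning in three places.
\begin{enumerate}
\item Fuller's formula is neither quoted nor derived on the way. It is enough to
know that a reflection preserves inner products.
\item The formula $Lk=Tw+Wr$ is proved by one straight-line homotopy, at a fixed
ribbon width. No limit of a singular integral and no count of crossings is
required.
\item Equation \eqref{eq:intro} is obtained without expressing twist, writhe or
angular velocity in Euler angles. Its three members are the increment of one
and the same angle.
\end{enumerate}

Section~\ref{sec:ltw} contains the proof of the main theorem and
Section~\ref{sec:rot} that of \eqref{eq:intro}. In Section~\ref{sec:crit} we
examine the hypotheses, and in Section~\ref{sec:disc} we trace the ingredients
to earlier work. The appendix, on which the main proofs do not depend, recovers
the single-integral results of \cite{HPP}.

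\section{Results: Open link and open writhe}\label{sec:ltw}

Let $r(s)$ be a regular $C^2$ curve in $\R^3$ without self-intersections, with
unit tangent $t=\dot r/|\dot r|$. A \emph{director} is a $C^1$ unit vector field
$d\perp t$, and the pair $(r,d)$ is a \emph{rod}. Open rods are parametrised by
$[0,L]$ and closed rods by $\R/M\Z$, with $M>L$. The twist over an interval $I$
is
\[
Tw_I(r,d)=\frac1{2\pi}\int_I\dot d\cdot(t\times d)\,ds,
\]
and we omit $I$ when it is the whole parameter range.

Suppose that $t$, $u$, $d$ are $C^1$ unit vector fields on an interval or a
rectangle, with $u,d\perp t$. The domain being simply connected, there is a
$C^1$ function $\alpha$, the \emph{angle from $u$ to $d$}, such that
$d=u\cos\alpha+(t\times u)\sin\alpha$. It is unique up to a constant in
$2\pi\Z$. Differentiating in any one variable gives
\begin{equation}\label{eq:angle}
d'\cdot(t\times d)=u'\cdot(t\times u)+\alpha'.
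\end{equation}
If $\cos\alpha$ is constant then so is $\alpha$. Hence, for two directors of the
same curve,
\begin{equation}\label{eq:same}
d\cdot u\text{ constant on }I\quad\Longrightarrow\quad Tw_I(r,d)=Tw_I(r,u).
\end{equation}

For a map $F(s,h)$ with values in $\R^3\setminus\{0\}$ put
\[
D(F)=\frac1{4\pi}\iint\frac{F\cdot(\partial_sF\times\partial_hF)}{|F|^3}\,ds\,dh .
\]
The one result we quote is the following: \emph{if two Lipschitz maps from a
torus to $\R^3\setminus\{0\}$ are homotopic, they have the same value of $D$.}
Indeed, $D(F)$ is the degree of $F/|F|$. See \cite[Chapter~4, \S8]{GP} for
smooth maps; the Lipschitz case follows by mollification.

For a closed rod let $c(s,h)=r(s+h)-r(s)$, $0\le h\le M$, be its chords. Choose
$\eps>0$ such that
\begin{equation}\label{eq:eps}
c(s,h)\ne\delta\,d(s)\qquad\text{for all $s$, $h$ and }0<\delta\le\eps .
\end{equation}
This is possible because, by compactness and the absence of self-intersections,
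short non-zero chords join nearby parameter values and so are nearly tangent,
whereas $d$ is normal. The writhe and the link are
\[
Wr(r)=D(c),\qquad Lk(r,d)=D\bigl(c-\eps d(s)\bigr).
\]
In the variables $s$ and $s+h$ these are the usual Gauss integrals of $r$ with
itself and of $r+\eps d$ with $r$. The same compactness argument gives a single
$\eps$ for any family of closed rods in which $r$, $\dot r$ and $d$ depend
continuously on $(s,\la)$, $\la\in[0,1]$. The link is therefore independent of
$\eps$ and constant along such a family.

\begin{thm}[C\u alug\u areanu, White, Fuller]\label{thm:cwf}
Every closed rod satisfies $Lk(r,d)=Tw(r,d)+Wr(r)$.
\end{thm}

\begin{proof}
Add a band $-\pi\le h\le0$, on which we set $c=0$, and identify $h=-\pi$ with
$h=M$. On the resulting torus define
\[
F=c-\eps d(s),\qquad
G=\begin{cases}
c/|c|,&0<h<M,\\
t(s)\cos h+d(s)\sin h,&-\pi\le h\le0.
\end{cases}
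\]
Since $c/h=\int_0^1\dot r(s+\tau h)\,d\tau$, the map $c/|c|$ is $C^1$ up to
$h=0$, where it equals $t(s)$. Likewise it is $C^1$ up to $h=M$, where it equals
$-t(s)$. Thus $G$, like $F$, is Lipschitz.

On the band $\partial_hF=0$, so $D(F)=Lk$. There also
$G\times\partial_hG=t\times d$, whence
\[
\int_{-\pi}^0G\cdot(\partial_sG\times\partial_hG)\,dh
=-\int_{-\pi}^0(\dot t\cos h+\dot d\sin h)\cdot(t\times d)\,dh
=2\,\dot d\cdot(t\times d).
\]
Normalising $c$ does not alter the integrand of $D$, so $D(G)=Tw+Wr$.

Finally, the segment from $F$ to $G$ misses the origin. For if
$F+kG=(|c|+k)G-\eps d$ vanishes with $k\ge0$, then $G=d$ and $|c|\le\eps$. Off
the band this contradicts \eqref{eq:eps}, and on the band it contradicts
$G\cdot d=\sin h\le0$. Hence $D(F)=D(G)$.
\end{proof}

We turn to open rods, and fix a closed planar reference curve $r_0$ with unit
tangent $t_0$.

\begin{defn}\label{def:ext}
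An \emph{extension} of an open rod $(r,d_1)$ is a $C^2$ map
$(\bar r,\bar d_1)\colon(\R/M\Z)\times[0,1]\to\R^3\times S^2$ such that
\begin{enumerate}
\item each $\bar r(\cdot,\la)$ is a regular curve without self-intersections,
whose unit tangent we denote by $\bar t(\cdot,\la)$;
\item $(\hat r,\hat d_1):=(\bar r,\bar d_1)(\cdot,1)$ is a closed rod that
equals $(r,d_1)$ on $[0,L]$;
\item $\bar r(\cdot,0)$ is planar and equals $r_0$ on $[0,L]$;
\item $\bar t(s,0)\cdot\bar t(s,\la)>-1$ for all $s$ and $\la$ (non-opposition);
\item the closures $\bar r([L,M],0)$ and $\bar r([L,M],1)$ lie in parallel
planes.
\end{enumerate}
The class of open rods that have an extension is $\Ao$. Given an extension, set
\begin{gather*}
Tw^o=Tw(r,d_1),\qquad Wr^o=Wr(\hat r),\\
Lk^o=Lk(\hat r,\hat d_1)-Tw_{[L,M]}(\hat r,\hat d_1).
\end{gather*}
\end{defn}

This is the setting of \cite[Definitions 2.2 and 2.3]{HPP}; the wording is
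compared in Section~\ref{sec:crit}.

For unit vectors $a\ne-b$ let $Q_{a,b}$ be the reflection in the plane
orthogonal to $a+b$:
\[
Q_{a,b}\,x=x-\frac{(a+b)\cdot x}{1+a\cdot b}\,(a+b).
\]
It sends $a$ to $-b$, and therefore maps $a^\perp$ isometrically onto $b^\perp$.
It fixes every vector orthogonal to both $a$ and $b$.

Choose a constant unit vector $e$ orthogonal to $t_0$ on $[0,L]$, for example a
normal to the plane of $r_0$. By non-opposition, every rod in $\Ao$ has the
second director
\[
u(s)=Q_{t_0(s),t(s)}\,e,\qquad 0\le s\le L,
\]
which is defined without reference to any extension.

\begin{thm}\label{thm:main}
Let $(r,d_1)\in\Ao$ and let $\alpha$ be the angle from $u$ to $d_1$. For every
extension,
\[
Wr^o=-Tw(r,u),\qquad Lk^o=Tw^o+Wr^o=\frac{\alpha(L)-\alpha(0)}{2\pi}.
\]
In particular, open twist, writhe and link do not depend on the extension.
\end{thm}

\begin{proof}
Let $n$ be a unit normal to the plane in condition~(3), and $m$ a unit normal to
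the planes in condition~(5). Put
\[
w(s,\la)=Q_{\bar t(s,0),\bar t(s,\la)}\,n,\qquad \hat w=w(\cdot,1).
\]
Then $(\bar r,w)$ is a continuous family of closed rods, so its link $Tw+Wr$ is
independent of $\la$. At $\la=0$ the director is the constant $n$ and the curve
is planar, so both integrands vanish. Therefore
\[
Wr^o=-Tw(\hat r,\hat w).
\]
On $[0,L]$ we have $\hat w\cdot u=n\cdot e$. On $[L,M]$ the constant $m$ is a
director of $\hat r$ and is fixed by the reflection, so $\hat w\cdot m=n\cdot m$.
By \eqref{eq:same}, $\hat w$ has the twist of $u$ on $[0,L]$ and no twist on
$[L,M]$. This proves the first formula.

Theorem~\ref{thm:cwf} for $(\hat r,\hat d_1)$ now gives
$Lk^o=Tw^o+Wr^o=Tw(r,d_1)-Tw(r,u)$, and \eqref{eq:angle} completes the proof.
\end{proof}

\section{Results: End rotation and the sum of the Euler angles}\label{sec:rot}

Suppose now that $r_0$ is straight on $[0,L]$. Take a right-handed orthonormal
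basis $(e_1,e_2,e_3)$ with $t_0=e_3$ there, and choose $e=e_1$.

\begin{defn}\label{def:R}
A rod belongs to $\At$ if it has an extension consisting of rods (that is,
$\bar d_1\perp\bar t$ for all $\la$) such that
$\bar t(0,\la)=\bar t(L,\la)=e_3$ for all $\la$ and $\bar d_1(\cdot,0)$ is
constant on $[0,L]$. The \emph{end rotation} of such an extension is
\[
R=\left[\int_0^1\partial_\la\bar d_1\cdot(\bar t\times\bar d_1)\,d\la\right]_{s=0}^{s=L}.
\]
\end{defn}

The Euler angles used in \cite{HPP} are determined by
\[
t=(e_1\cos\psi+e_2\sin\psi)\sin\theta+e_3\cos\theta,\qquad
d_1=p\cos\phi+q\sin\phi,
\]
where $q=e_2\cos\psi-e_1\sin\psi$ and $p=q\times t$, so that $q=t\times p$. At
points where $t=e_3$ the angles $\phi$ and $\psi$ are not separately determined,
and we assume no regularity for them.

\begin{thm}\label{thm:rot}
Let $(r,d_1)\in\At$. For any choice of Euler angles,
$\phi+\psi\equiv\alpha\pmod{2\pi}$, so that $\phi+\psi$ has a $C^1$ branch. With
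this branch, and for every extension as in Definition~\ref{def:R},
\[
R=2\pi Lk^o=\int_0^L\frac{d}{ds}(\phi+\psi)\,ds
=\phi(L)+\psi(L)-\phi(0)-\psi(0).
\]
In particular, $R$ does not depend on the extension.
\end{thm}

\begin{proof}
On the rectangle $[0,L]\times[0,1]$ let $\bar\alpha$ be the angle from
$\bar u=Q_{e_3,\bar t}\,e_1$ to $\bar d_1$, chosen so that
$\bar\alpha(\cdot,1)=\alpha$. On the three sides $s=0$, $s=L$ and $\la=0$ we
have $\bar t=e_3$ and hence $\bar u=e_1$. So $\bar\alpha(\cdot,0)$ is constant,
and by \eqref{eq:angle} the integrand of $R$ is $\partial_\la\bar\alpha$. Thus
$R=\alpha(L)-\alpha(0)$, which is $2\pi Lk^o$ by Theorem~\ref{thm:main}.

The reflection $Q_{e_3,t}$ fixes $q$, sends $e_3$ to $-t$ and reverses
orientation. It therefore sends $q\times e_3$ to $p$. Applying it to
$e_1=(q\times e_3)\cos\psi-q\sin\psi$ gives $u=p\cos\psi-q\sin\psi$. The angle
from $u$ to $p$ is thus $\psi$, and that from $p$ to $d_1$ is $\phi$.
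\end{proof}

\begin{remark}
Curved reference rods are mentioned in \cite[Section~4]{HPP} as a source of
difficulty with Euler angles. The first paragraph of the proof still applies,
with $\bar u=Q_{t_0,\bar t}\,e$. If $r_0$ is any planar reference curve and the
end tangents are held fixed, aligned or not, then $\bar u=e$ on the same three
sides. By \eqref{eq:angle} we obtain, for any initial director,
\[
R=2\pi\bigl(Lk^o-Tw_{[0,L]}(r_0,\bar d_1(\cdot,0))\bigr).
\]
\end{remark}

\section{Critique of the hypotheses}\label{sec:crit}

\textbf{Comparison with the original definitions.}
We have left out two requirements of \cite[Definition~2.2]{HPP} that play no
part in Theorem~\ref{thm:main}: unknottedness, and $\bar d_1\perp\bar t$ at
$\la=0$. We have also written out three conventions on which the proofs in
\cite{HPP} rely. Twist and non-opposition refer to unit tangents. In the
definition of $R$ the vector $\bar d_1$ is a director for every $\la$, as it
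must be to have Euler angles. Lastly, the whole initial curve $\bar r(\cdot,0)$
is planar.

\textbf{The initial curve has to be planar.}
The last convention is invoked in the proof of \cite[Theorem~2.5]{HPP}, although
the conditions listed there only make the two arcs of $\bar r(\cdot,0)$ planar
separately. It is automatic if $r_0$ is straight on $[0,L]$, or if $t_0(0)$,
$t_0(L)$ and $r_0(L)-r_0(0)$ span a plane. In the remaining case the theorem can
fail without it.

To see this, let $r_0$ be a smooth curve in the $xy$-plane that runs along the
$x$-axis from $x=-1$ to $x=1$, through $y>0$ to $x=4$, back along the axis to
$x=2$, and through $y<0$ to $x=-1$. Place $s=0$ and $s=L$ at the midpoints of
the two segments. Rotating the lower arc about the $x$-axis through
$\beta\in[0,\pi)$ gives a closed curve $r_\beta$. Let $d_\beta$ be the unit
vector along the $z$-axis on $[0,L]$, let it be the rotated vector on the lower
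arc, and let it turn through $\beta$ and back on the two half-segments in
between. These are traversed in opposite directions, so their twists add up to
$-\beta/\pi$. The link is zero, by deformation to $\beta=0$, and hence
$Wr(r_\beta)=\beta/\pi$. Yet the constant homotopies at $(r_\beta,d_\beta)$ all
extend the same open rod, and they meet every condition except planarity of the
initial curve.

\textbf{Non-opposition is needed for all $\la$.}
At $\la=1$ this condition makes $u$ exist. At intermediate values it ensures
that $\hat w$ has link zero. Examples of what happens when it fails along the
way are given in \cite[Section~4]{HPP} and by Neukirch \& Starostin \cite{NS}.

\section{Discussion}\label{sec:disc}

The framework, the independence statement in Theorem~\ref{thm:main} and equation
\eqref{eq:intro} are due to \cite{HPP}. The shortest earlier route to them that
we know of combines that paper with \cite{AKT} and with a proof of
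Theorem~\ref{thm:cwf}, such as that of Dennis \& Hannay \cite{DH}. Our argument
borrows from each.

The map $G$ is the union of the `writhe mesh' and the `twist mesh' of \cite{DH},
where the integral over the band is also computed. The construction goes back to
White \cite{White} and Pohl \cite{Pohl}. Dennis \& Hannay identify the total
area with the link by counting crossings in projections, and also by letting the
ribbon become infinitely thin, while White uses a blown-up three-manifold of
chords. Our contribution here is to put $F$ on the same torus as $G$, where
\eqref{eq:eps} shows at once that the two maps are never opposite.

Comparing writhes by comparing twists is not new either. As Cantarella
\cite[Section~4]{Can} explains, Fuller's integral arises in \cite{AKT} as the
difference between the twists of two frames. The use of a director of link zero
as a reference for all others is described in \cite[Section~4]{DH}, with credit
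to Maddocks; that director depends on the whole closed curve. Starostin
\cite{Star} equips planar closures with untwisted directors at a constant angle
to the plane. On $t_0^\perp$ our reflection agrees with the smallest rotation
taking $t_0$ to $t$, and the resulting frame is known in computational mechanics
as parallel transport `in time' \cite{BAVWG,KAB}.

What shortens the proof is that the twist of this frame never has to be
evaluated. The frame is determined pointwise by the two tangents, so on the rod
it is independent of the extension up to a constant angle, and on the closure it
keeps a constant angle to the plane. It also stands still at clamped ends, which
is why the same frame measures end rotation.

\appendix
\section{The single-integral formula}

For variational purposes one may still want the twist of $u$ explicitly.

\begin{cor}
For $(r,d_1)\in\Ao$,
\[
Wr^o=\frac1{2\pi}\int_0^L\frac{t_0\times t}{1+t_0\cdot t}\cdot(\dot t_0+\dot t)\,ds .
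\]
\end{cor}

\begin{proof}
Write $Q_{t_0,t}=Q=I-2bb^T$ with $b=(t_0+t)/|t_0+t|$. Since $e=Qu$,
\[
\dot u=\dot QQu=2(\dot bb^T-b\dot b^T)u=2(b\times\dot b)\times u .
\]
Hence
\[
\dot u\cdot(t\times u)=2(b\times\dot b)\cdot t
=-\frac{t_0\times t}{1+t_0\cdot t}\cdot(\dot t_0+\dot t),
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

This calculation also gives \cite[Theorem~3.3]{HPP}. Suppose that $t(0)=t(L)$,
and let $f(v)$ be the right-hand side of the corollary with $t_0$ replaced by a
constant $v\in\Omega=S^2\setminus\{-t(s):0\le s\le L\}$. Then
$f(v)=-Tw(r,Q_{v,t}\,e)$ for any unit vector $e\perp v$. Each of these directors
has equal values at the two ends, so by \eqref{eq:angle} any two values of $f$
differ by an integer. Being continuous, $f$ is constant on each component of
$\Omega$.

\end{document}
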